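\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\J{\mathcal{J}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\title{On Connected Realizations of a Joint Degree Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random realizations of a joint degree matrix conditioned on being connected, an event whose probability may be exponentially small. We prove that the connected multigraph realizations of every joint degree matrix, weighted as in the configuration model, can be approximately sampled and counted in polynomial time. The same holds for every configuration model built from independent uniform matchings. The proof is an exact reduction to the common bases of two matroids. We also bound from below the probability that a connected configuration is simple. This gives a polynomial time, almost uniform sampler for trees with any joint degree matrix, and for connected simple realizations whenever the expected number of loops and parallel pairs is at most logarithmic. An example shows that swaps cannot achieve this: on trees with $n$ vertices, every local Markov chain may need $e^{\Omega(\sqrt n)}$ steps to mix.

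\medskip\noindent
\emph{Keywords:} joint degree matrix, connected realization, configuration model, restricted swap, matroid intersection, approximate counting.
\end{abstract}

\section{Introduction}

An observed network is often judged by comparing it with random graphs that share some of its statistics. A standard choice of statistic is the \emph{joint degree matrix} (JDM), which retains both the degrees and the correlations between the degrees of neighbors \cite{dk,agm,sp}. Many networks, such as router topologies and molecules, are also connected by their nature, and the random graphs should then be connected too. In a sparse network with many vertices of low degree this is a severe restriction. Drawing realizations until a connected one appears may take exponential time.

Much is known about sampling without this restriction. Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{cdem} proved that restricted swaps lead from any realization of a JDM to any other (see also \cite{agm}), and they asked for efficient ways to produce a random one. Rapid mixing was established for balanced realizations by Erd\H{o}s, Mikl\'os and Toroczkai \cite{emt}, and for two degree classes by Amanatidis and Kleer \cite{ak}. When only the degrees are prescribed, the swap chain is now known to mix rapidly for all bipartite \cite{fqw} and all undirected \cite{oai-switch} degree sequences. None of these results conditions on connectivity.

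For connected graphs with given degrees there are swap heuristics \cite{vl}, a sampler with importance weights \cite{hm}, and a rapid mixing theorem for regular graphs \cite{fgms}. For a JDM even the existence of a connected realization is a delicate question. It was settled by Amanatidis, Green and Mihail \cite{agm}, whose criterion has exponentially many conditions but can be tested in polynomial time. Recently Zhu \cite{zhu} counted and sampled connected realizations up to isomorphism, in quasipolynomial time for each fixed maximum degree. When the degrees are unbounded, we know of no earlier polynomial time method for sampling or approximately counting connected realizations, even for multigraphs or for trees.

In Section~\ref{sec:slow} we show that the usual approach, which runs swaps and rejects those that disconnect the graph, can take exponential time. The obstacle remains for moves that change far more than two edges.

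Our main result is proved in Section~\ref{sec:main}. \emph{The configuration model of every JDM, conditioned on connectivity, can be approximately sampled in polynomial time, and its connected configurations can be approximately counted in polynomial time.} There is no assumption on the degrees, the number of classes or the probability of being connected. In fact the theorem holds for all random graphs assembled from independent uniform matchings. We encode the connected configurations exactly as the common bases of two matroids, and then apply the recent algorithm of OpenAI \cite{oai-bases} for common bases (see also Chen and Liu \cite{cl}). The encoding starts from the known fact that a uniform permutation is a product of independent lazy transpositions \cite{ah}. Such products were used by Marcus, Spielman and Srivastava \cite{mss} and by Hall, Puder and Sawin \cite{hps} to control characteristic polynomials through changes of small rank. Here they control the number of components.

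In Section~\ref{sec:simple} we pass to simple graphs. We prove that a connected configuration is at least as likely to be simple as a multigraph whose edges are placed independently. Hence connected simple realizations can be sampled almost uniformly in polynomial time in the usual range of rejection sampling, where the expected number of loops and parallel pairs is at most logarithmic. The same holds for trees, and for any bounded number of independent cycles, with no further condition on the JDM. We do not obtain a polynomial bound for simple realizations of every JDM.

Section~\ref{sec:other} lists other models covered by the main theorem, and Section~\ref{sec:further} describes what remains open.

\section{Definitions}\label{sec:def}

Vertices are labeled. A \emph{multigraph} may have loops and parallel edges, and a loop adds two to the degree of its vertex. Throughout, $\J=[\J_{ij}]$ is a nonzero symmetric matrix of nonnegative integers for which all the numbers
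\[
n_i=\frac1i\Bigl(2\J_{ii}+\sum_{j\ne i}\J_{ij}\Bigr)
\]
are integers. We fix disjoint \emph{classes} $V_i$ with $|V_i|=n_i$, let $V$ be their union, and write $d(v)=i$ for $v\in V_i$. We put $n=|V|$ and $m=\sum_{i\le j}\J_{ij}$.

A \emph{realization} of $\J$ is a multigraph on $V$ with degrees $d$ that has $\J_{ij}$ edges between $V_i$ and $V_j$ for all $i\le j$. The number of vertex pairs available to these edges in a simple graph is
\[
N_{ij}=n_in_j\quad(i\ne j),\qquad N_{ii}=\binom{n_i}{2}.
\]
The matrix is \emph{graphical} if it has a simple realization. This happens exactly when $\J_{ij}\le N_{ij}$ for all $i,j$ \cite{agm,sp,cdem}. A \emph{restricted swap} replaces two edges $uy,u'y'$ by $u'y,uy'$, where $u$ and $u'$ lie in the same class.

We use the configuration model of Stanton and Pinar \cite{sp}. Fix a set $E$ of $m$ labeled edges, of which $\J_{ij}$ have \emph{type} $ij$. An edge of type $ij$ has two distinguishable \emph{ends}, of classes $i$ and $j$. Give each vertex $v$ a set of $d(v)$ slots. A \emph{configuration} of $\J$ consists of a bijection, for each $i$, between the slots of $V_i$ and the ends of class $i$. It defines a realization, and we call the configuration connected or simple if that realization is. Every simple realization comes from exactly
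\begin{equation}\label{eq:fibre}
\prod_{v\in V}d(v)!\ \prod_{i\le j}\J_{ij}!\ \prod_i2^{\J_{ii}}
\end{equation}
configurations. As stressed in \cite{cdem}, the induced distribution on all multigraph realizations need not be uniform.

Our main theorem is easiest to state in a more general setting.

\begin{definition}
A \emph{scheme} $\cS$ consists of a multigraph $H$ and a list of \emph{blocks}. A block is a pair of sequences $(a_1,\dots,a_t)$, $(b_1,\dots,b_t)$ of nodes of $H$, with repetitions allowed. A \emph{configuration} of $\cS$ chooses a permutation $\pi$ of $\{1,\dots,t\}$ for each block. Its multigraph is obtained from $H$ by adding the edges $a_xb_{\pi(x)}$ of all blocks. The \emph{size} of $\cS$ is the number of nodes and edges of $H$ plus the total length of the blocks.
\end{definition}

\begin{remark}\label{rem:scheme}
The configuration model of $\J$ is a scheme of size $O(m)$. Let $H$ be the edgeless graph on $V\cup E$. In the $i$th block, the first sequence lists each vertex of $V_i$ exactly $i$ times, and the second lists each edge once for each of its ends of class $i$. The multigraph of a configuration is the corresponding realization with every edge subdivided once.
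\end{remark}

Let $\Omega$ be a finite set determined by the input, and let $0<\varepsilon<1$. To \emph{count $\Omega$ approximately} is to return, with probability at least $3/4$, a number between $(1-\varepsilon)|\Omega|$ and $(1+\varepsilon)|\Omega|$. To \emph{sample $\Omega$ almost uniformly}, when it is nonempty, is to produce an output whose law is within total variation distance $\varepsilon$ of the uniform law on $\Omega$. A reported failure counts towards this distance. The only deep result that we use is the following.

\begin{theorem}[\cite{oai-bases}; for counting see also {\cite[Theorem 1.2]{cl}}]\label{th:bases}
Let two matroids of the same rank on the same ground set $T$ be given by independence oracles. Their common bases can be counted approximately and sampled almost uniformly with a number of steps and oracle calls polynomial in $|T|$ and $1/\varepsilon$.
\end{theorem}

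Whether a common basis exists can be decided in deterministic polynomial time by the algorithm of Edmonds \cite{edm}.

\section{The space of connected realizations has bottlenecks}\label{sec:slow}

For $\ell\ge8$ we define a matrix $\J^{(\ell)}$. Apart from the class $V_1$ of leaves, its classes are
\[
V_{i+1}=\{a_i\},\qquad V_{\ell+1+i}=\{x_i,x_i'\}\quad(1\le i\le \ell),\qquad V_{2\ell+2}=\{g\}.
\]
The class $\{x_i,x_i'\}$ has one edge to each of $g$, $a_i$ and $a_{i+1}$, where $a_{\ell+1}=a_1$. The rest of the degree of each of these classes is supplied by leaves, and no edge joins two leaves. Then $n=\Theta(\ell^2)$. There are $3\ell+1$ non-leaves with $3\ell$ edges among them, so $m=n-1$ and the connected realizations are trees.

In a connected realization both $x_i$ and $x_i'$ have a neighbor that is not a leaf. So one of them is adjacent to two of $g,a_i,a_{i+1}$, and the other is adjacent to the third. Record the letter $L$, $R$ or $0$ according to whether the two are $\{g,a_i\}$, $\{g,a_{i+1}\}$ or $\{a_i,a_{i+1}\}$. This gives a word of length $\ell$. Each of the $3^\ell$ words describes the same number of realizations, because the number of ways to attach the leaves does not depend on the word.

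\begin{lemma}\label{lem:words}
A word describes connected realizations if and only if it is a nonzero word in $\{0,L\}^\ell$ or in $\{0,R\}^\ell$.
\end{lemma}

\begin{proof}
The realization is connected exactly when the $\ell$ recorded pairs form a connected graph on $\{g,a_1,\dots,a_\ell\}$. The zero word isolates $g$. In any other word, the nonzero letters cut the cycle $a_1\dots a_\ell$ into arcs. An arc is joined to $g$ unless the letter before it is $L$ and the letter after it is $R$. Going around the cycle, such an arc exists if and only if both $L$ and $R$ occur.
\end{proof}

In particular, at most a fraction $2(2/3)^\ell$ of the realizations is connected, so rejection is slow. Local moves do no better.

\begin{theorem}\label{th:slow}
Consider a Markov chain on the connected realizations of $\J^{(\ell)}$ that preserves the uniform distribution and deletes at most $\ell/4$ edges in a step. From some initial state it needs at least $\frac14e^{\ell/8}=e^{\Omega(\sqrt n)}$ steps to come within total variation distance $1/4$ of uniform. This applies in particular to restricted swaps that preserve connectivity.
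\end{theorem}

\begin{proof}
Let $S$ be the set of states whose word lies in $\{0,L\}^\ell$. By Lemma~\ref{lem:words} it contains half of all states. A step changes at most $\ell/4$ letters, so the chain can leave $S$ only from the set $B\subseteq S$ of states with at most $\ell/4$ letters $L$. By Hoeffding's inequality,
\[
\frac{|B|}{|S|}\le\frac{2^\ell e^{-\ell/8}-1}{2^\ell-1}\le e^{-\ell/8}.
\]
Start from the uniform distribution on $S$. Since the transition matrix is doubly stochastic, every state has probability at most $1/|S|$ at all times. Hence the chain leaves $S$ within $t$ steps with probability at most $te^{-\ell/8}$. Its distance from uniform at time $t$ is therefore at least $\frac12-te^{-\ell/8}$. By convexity the same bound holds for some single initial state.
\end{proof}

\section{Connected configurations can be sampled in polynomial time}\label{sec:main}

A connected configuration obeys three constraints. It uses each entry of the first sequences once, it uses each entry of the second sequences once, and it connects the nodes. Each of these is a matroid constraint, and the intersection of three matroids is intractable in general. We remove the first two by generating the permutations from independent switches. We then show that setting a switch amounts to choosing a single vector.

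Place tokens $1,\dots,t$ in positions $1,\dots,t$. A \emph{switch of order $r$}, where $2\le r\le t$, has $r$ \emph{settings}. One setting is \emph{straight} and does nothing. The other $r-1$ are \emph{crossed}, and each of them exchanges the tokens in positions $r-1$ and $r$. The \emph{shuffle} of length $t$ consists of stages $j=2,\dots,t$. Stage $j$ applies new switches of orders $j,j-1,\dots,2$, in this order. The next lemma is known \cite{ah}, and we include its short proof.

\begin{lemma}\label{lem:shuffle}
If the settings of the switches are independent and uniform, then the shuffle produces a uniform permutation.
\end{lemma}

\begin{proof}
We show by induction that after stage $j$ the first $j$ tokens are uniformly arranged in the first $j$ positions. Token $j$ is untouched before stage $j$. It ends that stage in position $x\ge2$ if the switches of orders $j,\dots,x+1$ are crossed and the one of order $x$ is straight. This has probability
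\[
\frac{j-1}{j}\cdots\frac{x}{x+1}\cdot\frac1x=\frac1j,
\]
and position $1$ has the remaining probability $1/j$. Given its settings, stage $j$ maps positions $1,\dots,j-1$ bijectively onto those of the first $j$ positions that token $j$ does not take. The earlier arrangement is uniform and independent of these settings, so the other tokens are again uniformly arranged.
\end{proof}

Now let $\cS$ be a scheme. We replace each block $(a_1,\dots,a_t)$, $(b_1,\dots,b_t)$ by a drawing of its own shuffle. Each position $x$ has a \emph{current node}, initially $a_x$. For each switch $\sigma$ in turn, of order $r$ say, create four new nodes $p_\sigma,p'_\sigma,q_\sigma,q'_\sigma$. Join the current nodes of positions $r-1$ and $r$ to $p_\sigma$ and $p'_\sigma$ respectively, and make $q_\sigma$ and $q'_\sigma$ the current nodes of these positions. After the last switch, join the current node of each position $x$ to $b_x$. We call these edges and the edges of $H$ \emph{fixed}. Let $Y$ be the set of all nodes, old and new, and let $s$ be the total number of switches.

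A \emph{full setting} $\omega$ chooses one setting for every switch. It defines a multigraph $G_\omega$ on $Y$, which consists of the fixed edges and, for each switch $\sigma$, the two edges
\[
p_\sigma q_\sigma,\ p'_\sigma q'_\sigma\quad\text{if $\sigma$ is straight},\qquad
p_\sigma q'_\sigma,\ p'_\sigma q_\sigma\quad\text{if $\sigma$ is crossed}.
\]
The edges belonging to one block form $t$ paths, one for each token. The path of token $x$ runs from $a_x$ to $b_{\pi(x)}$, where $\pi(x)$ is its final position, and every new node lies on exactly one such path. Thus $\omega$ determines a configuration of $\cS$, and $G_\omega$ is a subdivision of its multigraph. The two have the same number of components.

We regard the nodes of $Y$ as the standard basis of $\mathbb F_2^Y$, and give an edge $xy$ the vector $x+y$. Let $U$ be the subspace spanned by the vectors of the fixed edges and by the vectors
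\[
z_\sigma=p_\sigma+p'_\sigma+q_\sigma+q'_\sigma
\]
of all switches. Let $T$ be the disjoint union of the sets of settings of the switches. To the straight setting of $\sigma$ assign the image of $p_\sigma+q_\sigma$ in $\mathbb F_2^Y/U$. To each crossed setting assign the image of $p_\sigma+q'_\sigma$. For $I\subseteq T$, let $\rk(I)$ be the dimension of the span of the assigned vectors. A full setting is an $s$-element subset of $T$.

\begin{lemma}\label{lem:rank}
For every full setting $\omega$, the number of components of $G_\omega$ is
\[
|Y|-\dim U-\rk(\omega).
\]
\end{lemma}

\begin{proof}
The edge vectors of a multigraph on $Y$ span a space whose dimension is $|Y|$ minus the number of components. The two edges of a switch $\sigma$ have vector sum $z_\sigma$, \emph{whether $\sigma$ is straight or crossed}. They therefore span the same space as $z_\sigma$ together with the one of them that meets $p_\sigma$. It follows that the span of the edges of $G_\omega$ contains $U$, and that its quotient by $U$ is spanned by the vectors assigned to $\omega$.
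\end{proof}

The next lemma is the standard elongation and truncation of a matroid.

\begin{lemma}\label{lem:matroid}
Let $\rho$ be an integer with $0\le\rho\le\min\{s,\rk(T)\}$. The sets $I\subseteq T$ with
\[
|I|\le s\qquad\text{and}\qquad |I|-\rk(I)\le s-\rho
\]
are the independent sets of a matroid of rank $s$. Its bases are the $s$-element sets $I$ with $\rk(I)\ge\rho$.
\end{lemma}

\begin{proof}
The family contains the empty set and is closed under taking subsets. Let $I,I'$ be members with $|I|<|I'|$. If $|I|-\rk(I)<s-\rho$, then any element of $I'\setminus I$ can be added to $I$. Otherwise
\[
\rk(I)=|I|-s+\rho<|I'|-s+\rho\le\rk(I'),
\]
so some element of $I'$ raises the rank of $I$, and that element can be added. Thus we have a matroid. Since $|T|\ge s$, we may extend $\rho$ linearly independent elements to a set of size $s$, and this set is a member. The description of the bases follows.
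\end{proof}

The three lemmas combine to give the main theorem.

\begin{theorem}\label{th:main}
Given a scheme $\cS$ and an integer $\kappa\ge1$, let $\Omega$ be the set of configurations of $\cS$ whose multigraph has at most $\kappa$ components. Then $\Omega$ can be counted approximately and sampled almost uniformly in time polynomial in the size of $\cS$ and $1/\varepsilon$. Whether $\Omega$ is empty can be decided in deterministic polynomial time.
\end{theorem}

\begin{proof}
A block of length $t$ has $\binom t2$ switches, each with at most $t$ settings, so the construction above takes polynomial time. If $s=0$ there is only one configuration, and we inspect it. Otherwise put
\[
\rho=\max\{0,\ |Y|-\dim U-\kappa\}.
\]
By Lemma~\ref{lem:rank}, a full setting $\omega$ gives a member of $\Omega$ if and only if $\rk(\omega)\ge\rho$. In particular $\Omega$ is empty if $\rho>\min\{s,\rk(T)\}$.

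In the remaining case, let $M_1$ be the partition matroid on $T$ that allows at most one setting of each switch, and let $M_2$ be the matroid of Lemma~\ref{lem:matroid}. Both have rank $s$. Independence can be tested in polynomial time, by Gaussian elimination in the case of $M_2$. The common bases of $M_1$ and $M_2$ are exactly the full settings that give members of $\Omega$.

By Lemma~\ref{lem:shuffle}, every configuration comes from the same number $K$ of full settings. This number is the product of the orders of all switches, divided by the product of the factorials of the block lengths. So there are $K|\Omega|$ common bases, and a uniform common basis gives a uniform member of $\Omega$. Applying a map does not increase total variation distance. Theorem~\ref{th:bases} and Edmonds' algorithm now give all three claims.
\end{proof}

Taking $\kappa=1$ and the scheme of Remark~\ref{rem:scheme}, we obtain

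\begin{corollary}\label{cor:jdm}
For every $\J$, the connected configurations of $\J$ can be counted approximately and sampled almost uniformly in time polynomial in $m$ and $1/\varepsilon$. \qed
\end{corollary}

\section{Connected simple realizations}\label{sec:simple}

In this section $\J$ is graphical. By \eqref{eq:fibre}, a uniform connected configuration that happens to be simple gives a uniform connected simple realization. We need to know how often this happens. Estimates for the unconditioned model do not suffice, since connectivity may be a very rare event. Instead we impose simplicity one edge at a time, and stay inside the connected multigraphs throughout.

A \emph{placement} of an edge set $F\subseteq E$ sends each end of class $i$ of an edge of $F$ to a vertex of $V_i$. It defines a multigraph on all of $V$. For $A\subseteq F$ and $D\colon V\to\mathbb Z$, let $\cC(F,A,D)$ be the set of placements of $F$ in which this multigraph is connected, its degrees are given by $D$, and the edges of $A$ form a simple graph. A pair of vertices is \emph{occupied} if an edge of $A$ joins them. We write $\one_u$ for the indicator function of a vertex $u$.

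The first lemma moves an end from a vertex of larger degree to one of smaller degree in the same class. This move is used to construct realizations in \cite{agm,cdem}. We need to count its uses.

\begin{lemma}\label{lem:balance}
Let $u,u'$ be distinct vertices of the same class, and let $D'=D+\one_u-\one_{u'}$.
\begin{enumerate}[{\rm (i)}]
\item If $D(u')=D(u)+2$, then $|\cC(F,A,D)|\le|\cC(F,A,D')|$.
\item If $D(u')=D(u)+1$ and $y\notin\{u,u'\}$, then $uy$ is occupied in at most as many members of $\cC(F,A,D)$ as $u'y$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an end at $u$ or $u'$ \emph{blocked} if its edge belongs to $A$ and either joins $u$ to $u'$, or leads to a vertex $z$ for which both $uz$ and $u'z$ are occupied. The vertices $u$ and $u'$ carry the same number $\beta$ of blocked ends. A \emph{transfer} moves one unblocked end from $u'$ to $u$. It keeps the edges of $A$ simple and does not change the set of blocked ends.

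Take a member of $\cC(F,A,D)$ and a shortest path in it from $u'$ to $u$. The path uses only one end at $u'$. A transfer of any other end leaves the path intact. The former endpoints of the moved edge are then still connected, so the multigraph stays connected. Hence at least
\[
D(u')-\beta-1
\]
transfers lead to members of $\cC(F,A,D')$. Conversely, a member of $\cC(F,A,D')$ with the same $\beta$ is the result of at most $D(u)+1-\beta$ transfers, one for each unblocked end at $u$.

In case (i) these two bounds are equal. They are positive because $\beta\le D(u)$. Double counting for each value of $\beta$ proves (i).

For (ii), let $\cP\subseteq\cC(F,A,D)$ and $\cP'\subseteq\cC(F,A,D')$ consist of the members in which $uy$ is occupied and $u'y$ is not. A transfer that preserves connectivity takes a member of $\cP$ into $\cP'$. The edge of $A$ on $uy$ has an unblocked end at $u$, so $\beta\le D(u)-1$. Thus each member of $\cP$ has at least $D(u)-\beta\ge1$ such transfers. That unblocked end is never the transferred one, so each member of $\cP'$ results from at most $D(u)-\beta$ of them. Double counting for each $\beta$ gives $|\cP|\le|\cP'|$.

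Finally, $D'$ is now $D$ with the values at $u$ and $u'$ interchanged. Interchanging the names of $u$ and $u'$ therefore maps $\cP'$ bijectively onto the members of $\cC(F,A,D)$ in which $u'y$ is occupied and $uy$ is not. Adding to both sides the members in which both pairs are occupied proves (ii).
\end{proof}

For $A\subseteq E$ write $\cC_A=\cC(E,A,d)$. Every placement of $E$ with degrees $d$ comes from $\prod_v d(v)!$ configurations. So if $\cC_\emptyset$ is nonempty, the probability that a uniform connected configuration is simple equals $|\cC_E|/|\cC_\emptyset|$.

\begin{lemma}\label{lem:step}
Let $e\in E\setminus A$ have type $ij$ with $i\le j$, and let $b$ be the number of edges of type $ij$ in $A$. Then $|\cC_{A\cup\{e\}}|\ge\gamma\,|\cC_A|$, where
\[
\gamma=\begin{cases}
1&\text{if } i=1,\\
1-b/N_{ij}&\text{if } 2\le i<j,\\
(1-1/n_i)(1-b/N_{ii})&\text{if } 2\le i=j.
\end{cases}
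\]
In all cases $\gamma\ge1/n^2$.
\end{lemma}

\begin{proof}
An edge at a vertex of degree one is neither a loop nor parallel to another edge. So assume that $i\ge2$, and put $F=E\setminus\{e\}$.

First consider the members of $\cC_A$ in which the two ends of $e$ lie at given distinct vertices $u$ and $y$. Let $D=d-\one_u-\one_y$. Adding $e$ in this position to any member of $\cC(F,A,D)$ gives one of them. Deleting a parallel edge does not disconnect a multigraph. So those in which $e$ is parallel to an edge of $A$ correspond exactly to the members of $\cC(F,A,D)$ with $uy$ occupied.

Let $w(xz)$ be the number of members of $\cC(F,A,D)$ in which $xz$ is occupied. Each of the $N_{ij}$ pairs of type $ij$ is obtained from $uy$ by replacing neither, one or both of $u$ and $y$, one at a time, by vertices of the same class outside $\{u,y\}$. At a replacing vertex, $D$ is one larger than at the vertex replaced. By Lemma~\ref{lem:balance}(ii), a replacement does not decrease $w$. Thus $uy$ minimizes $w$ among the pairs of type $ij$. Every member has exactly $b$ occupied pairs of this type, and so
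\[
w(uy)\le\frac{b}{N_{ij}}\,|\cC(F,A,D)|.
\]
Summing over the positions of $e$, we see that $e$ is parallel to an edge of $A$ in at most a fraction $b/N_{ij}$ of those members of $\cC_A$ in which it is not a loop.

It remains to treat loops when $i=j$. Deleting a loop preserves connectivity, so $e$ is a loop at $u$ in exactly $|\cC(F,A,d-2\cdot\one_u)|$ members of $\cC_A$. For each $u'\in V_i\setminus\{u\}$, Lemma~\ref{lem:balance}(i) bounds this number by $|\cC(F,A,d-\one_u-\one_{u'})|$. That in turn is at most the number of members of $\cC_A$ with the first end of $e$ at $u$ and the second at $u'$. Hence $e$ is a loop in at most a fraction $1/n_i$ of $\cC_A$.

The last assertion follows from $b\le\J_{ij}-1\le N_{ij}-1$.
\end{proof}

Let $c=m-n+1$, which is the number of independent cycles in any connected realization. Let
\begin{equation}\label{eq:lambda}
\lambda=\sum_{2\le i\le j}\frac{\J_{ij}(\J_{ij}-1)}{N_{ij}}+\sum_{i\ge2}\frac{\J_{ii}}{n_i-1}.
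\end{equation}
Here and below, terms belonging to zero entries of $\J$ are omitted.

\begin{theorem}\label{th:simpleprob}
Suppose that the graphical matrix $\J$ has a connected configuration. The probability $P$ that a uniform connected configuration is simple satisfies
\begin{equation}\label{eq:birthday}
P\ \ge\ \prod_{i\ge2}\Bigl(1-\frac1{n_i}\Bigr)^{\J_{ii}}
\prod_{2\le i\le j}\ \prod_{b=0}^{\J_{ij}-1}\Bigl(1-\frac b{N_{ij}}\Bigr)\ \ge\ e^{-\lambda}.
\end{equation}
It also satisfies $P\ge(mn^2)^{-c}$.
\end{theorem}

\begin{proof}
Start from $A=\emptyset$ and add the edges one by one. Lemma~\ref{lem:step} gives the first inequality. For the second, let $1\le J\le N$. The function $-\log(1-x)$ is convex and vanishes at zero, so
\[
-\sum_{b=0}^{J-1}\log\Bigl(1-\frac bN\Bigr)
\le-\frac JN\sum_{b=0}^{J-1}\log\Bigl(1-\frac bJ\Bigr)
=\frac JN\log\frac{J^J}{J!}\le\frac{J(J-1)}N.
\]
Together with $-\log(1-1/n_i)\le1/(n_i-1)$ this proves \eqref{eq:birthday}.

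Every connected placement has a spanning tree, and a tree is simple. So $\cC_\emptyset$ is the union of the sets $\cC_A$ with $|A|=n-1$. There are $\binom mc\le m^c$ such sets $A$. Applying Lemma~\ref{lem:step} to the $c$ edges outside $A$ gives $|\cC_A|\le n^{2c}|\cC_E|$, which proves the last bound.
\end{proof}

The product in \eqref{eq:birthday} has a direct meaning. Discard the edges at leaves, and place each remaining end at an independent uniform vertex of its class. The product is the probability that the result is simple.

\begin{remark}\label{rem:lambda}
Let $\mu$ be the expected number of loops plus the expected number of pairs of parallel edges in a uniform, unconditioned configuration. Then $\lambda\le32\mu$. Indeed, for $i\ge2$ two given ends of class $i$ share a vertex with probability $(i-1)/(in_i-1)\ge1/(2n_i)$. This handles the terms of \eqref{eq:lambda} with $i<j$, and the second sum. Two given edges of type $ii$ are parallel non-loops with probability
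\[
\frac{2n_i(n_i-1)\,i^2(i-1)^2}{in_i(in_i-1)(in_i-2)(in_i-3)}\ge\frac{n_i-1}{2n_i^3}\ge\frac1{16N_{ii}},
\]
which handles the remaining terms.
\end{remark}

\begin{theorem}\label{th:simple}
Let $\J$ be graphical with $c\ge0$, and put $\theta=\min\{3^{\lceil\lambda\rceil},(mn^2)^c\}$. The connected simple realizations of $\J$ can be counted approximately and sampled almost uniformly in time polynomial in $m$, $1/\varepsilon$ and $\theta$. In particular, the time is polynomial in $m$ and $1/\varepsilon$
\begin{enumerate}[{\rm (i)}]
\item for trees with an arbitrary JDM, and more generally whenever $c$ is bounded;
\item whenever $\mu=O(\log m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Theorem~\ref{th:main} to decide whether a connected configuration exists. If none does, there is no connected realization. Otherwise $P\ge1/\theta$ by Theorem~\ref{th:simpleprob}.

To sample, draw $R=\lceil2\theta/\varepsilon\rceil$ independent connected configurations by Corollary~\ref{cor:jdm}, each with accuracy $\varepsilon/(2R)$. Return the realization of the first simple one. With exactly uniform draws, the procedure would fail with probability at most $(1-1/\theta)^R\le\varepsilon/2$, and by \eqref{eq:fibre} its output would be uniform given success. The inexact draws add at most $\varepsilon/2$ to the distance.

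To count, note that the required number equals $P$ times the number of connected configurations, divided by \eqref{eq:fibre}. Corollary~\ref{cor:jdm} estimates the number of connected configurations with relative error $\varepsilon/3$, and a median of constantly many runs fails with probability at most $1/8$. By Chebyshev's inequality, the proportion of simple configurations among $R'=\lceil144\theta/\varepsilon^2\rceil$ uniform connected ones estimates $P$ with relative error $\varepsilon/3$, except with probability $1/16$. Drawing each with accuracy $1/(16R')$ adds at most $1/16$ to this probability. The product of the two estimates has the required accuracy.

Claim (i) is immediate, and (ii) follows from Remark~\ref{rem:lambda}.
\end{proof}

\section{Some observations on other configuration models}\label{sec:other}

\subsection*{Null models}

Theorem~\ref{th:main} does not need the vertices of a class to have equal degrees. The scheme of Remark~\ref{rem:scheme} works for any partition of the vertices, any degrees, and any compatible numbers of edges between the parts, if each vertex $v$ is listed $d(v)$ times. With one part this is the classical model of Bollob\'as \cite{bol}. With several parts it is the degree-corrected block model with exact edge counts. Its multigraphs are the \emph{detachments} of a given multigraph with prescribed degrees. Nash-Williams \cite{nw} determined when a connected detachment exists, using matroids. Theorem~\ref{th:main} is a counting and sampling counterpart of his result.

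One may also color the slots and match them within each color, or between paired colors, as in \cite{bc}. This gives one block for each color or pair. It covers the model in which every vertex has a prescribed degree spectrum in the sense of \cite{cdem}. The bipartite, directed and hypergraph configuration models are schemes as well, with weak connectivity in the directed case. All these models can therefore be conditioned on connectivity in polynomial time.

\subsection*{Exact counting}

Approximation cannot be replaced by exact counting in Theorem~\ref{th:main}, unless every problem in $\#\mathrm P$ can be solved in polynomial time. Let $\Gamma$ be an Eulerian graph. Take one node for each edge of $\Gamma$, and $r$ auxiliary nodes for each vertex of degree $2r$. The block of that vertex lists each of its auxiliary nodes twice on one side, and its $2r$ edges on the other. A configuration pairs up the edges at every vertex, and all systems of pairings occur equally often. The configuration is connected exactly when the pairings describe a single Euler tour. Counting Euler tours is $\#\mathrm P$-complete \cite{bw}. The same construction shows that Theorem~\ref{th:main} counts the Euler tours of any undirected graph approximately in polynomial time.

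\section{Further Directions}\label{sec:further}

The main question left open is whether the factor $\theta$ can be removed from Theorem~\ref{th:simple}. Our bound is not polynomial for dense matrices, or for heavy-tailed ones with many expected parallel edges and many cycles. The proof of Theorem~\ref{th:main} needs the switches to be independent before connectivity is imposed, and a ban on parallel edges makes them dependent.

The algorithm is polynomial but not practical, since it applies Theorem~\ref{th:bases} to a ground set of up to $O(m^3)$ elements. Theorem~\ref{th:slow} rules out local chains that stay among the connected realizations. It does not rule out chains that pass through suitably weighted states with a few defects. Such a chain, acting directly on graphs, could be much faster.

Finally, the reduction works because the number of components is the corank of a set of vectors. We do not know an analogue of Theorem~\ref{th:main} for strong connectivity of directed graphs, or for $2$-connectivity.

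\end{document}
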